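\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{The Price of Self-Tuning for Low Mass Composite Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that a scalar made of chiral fermions tunes itself to a small mass, at weak coupling, by growing an extended wave-function. We decide the question at leading order in $1/N_c$ for an arbitrary attractive kernel. Self-tuned solutions exist: a long-range force that becomes supercritical in the infrared gives a normalizable solution that is insensitive to the short-distance core, for a hierarchy of any size. They are necessarily strongly coupled. If the induced Yukawa coupling is $g$, and $L=16\pi^2/N_cg^2$ is large, the least fine-tuning over all kernels and cut-offs is $\frac32e^{1/3}e^{L}/L$. The pointlike Nambu--Jona-Lasinio model exceeds this minimum by only $1.1\%$. We prove a closed-form bound valid for every $g$, and a similar one for the quartic coupling. No internal wave-function makes a weakly coupled $\bar tt$ BEH-boson natural at this order.
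\end{abstract}

\maketitle

\section{Introduction}

The Brout-Englert-Higgs boson (BEH-boson) is light and weakly coupled, and nothing yet seen protects its mass. Technicolor \cite{TC} generates a low scale naturally, but at strong coupling. Top condensation \cite{Top}, based on the Nambu--Jona-Lasinio (NJL) model \cite{NJL}, gives a weakly coupled scalar, but only if a coupling is tuned very close to its critical value \cite{CCL}. Can the internal structure of a bound state give us both properties?

Hill has argued that it can \cite{Hill1}. In his picture a fermion loop surrounds any non-confining core with a potential $-\eta/r^2$. The bound state then grows a ``shroud,'' one of the zero energy solutions of Landau and Lifshitz (LL) \cite{LL}, and becomes massless with no tuning. The shroud is not normalizable, the absence of unstable modes is assumed, and the infrared mass is only estimated. Later papers \cite{Hill2,Hill3,Hill4} use a Schr\"odinger--Klein-Gordon equation for the internal wave-function. They find a tuning linear in the ratio of scales, a few percent for $g\approx1$.

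Other authors have also looked to momentum dependence for relief. Lindner considered top mass functions shaped by TeV scale dynamics \cite{Lindner}. Recently Bittar, Burdman and Wang searched a family of Yukawa form factors for the least tuning allowed by collider data \cite{BBW}. To our knowledge, the best that an arbitrary binding interaction can achieve has not been determined.

We determine it here. The four-fermion action from which Refs.~\cite{Hill1,Hill3,Hill4} start is exactly solvable for a large number of colors, $N_c$, and we work at that order throughout. We obtain three results.

First, the fermion loop is not a local potential, and a massless bound state occurs only at isolated values of the core coupling. The weak coupling claim of Ref.~\cite{Hill1} therefore cannot be kept as it stands.

Second, the shroud does survive in a corrected form. If a long-range force becomes supercritical at a low scale $\Lambda$, the vacuum is normalizable and falls off with an LL exponent. It is insensitive to any core, at any scale $M\gg\Lambda$, up to the known critical core strength. The physics is that of technicolor and the gauged NJL model. What we add are estimates that hold for a core of arbitrary shape, uniformly in $M$.

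Third, and this is our main result, the fine-tuning $\Delta$ is bounded below by the low energy couplings alone. Let $g$ be the Yukawa coupling and $\lambda$ the quartic coupling, and define
\begin{equation}
\begin{gathered}
L_g=\frac{16\pi^2}{N_cg^2},\qquad L_\lambda=\frac{32\pi^2}{N_c\lambda},\\
\bar L=L_g+\tfrac13+\ln\tfrac32 .
\end{gathered}
\label{Ldef}
\end{equation}
Then, for every kernel and every cut-off,
\begin{align}
\Delta&\ \ge\ \frac{e^{\bar L}-1-\frac74\bar L}{L_g+\frac5{12}},
\label{main1}\\
\Delta&\ \ge\ F(L_\lambda)\equiv\frac94\,\frac{e^{L_\lambda-1}-1}{L_\lambda}.
\label{main2}
\end{align}
Eq.~(\ref{main1}) is asymptotically sharp at weak coupling, including its constant. Thus a large hierarchy need not cost any tuning, while a small coupling always does.

Section II sets up the theory, defines $g$, $\lambda$ and $\Delta$, and treats the pointlike case as a warm-up. Section III discusses the vacuum loop and constructs the self-tuned solutions. In Section IV we prove eqs.~(\ref{main1},\ref{main2}) and apply them to the BEH-boson. Section V concludes, and the loop calculation is in the Appendix.

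\section{Composite Systems at Large $N_c$}

\subsection{Formalism for Bilocal Fields}

We take the Fierz rearranged exchange interaction of Ref.~\cite{Hill1}, in Euclidean space:
\begin{align}
S={}&\int d^4x\,\bar\psi\,\gamma\!\cdot\!\partial\,\psi
-g_0^2\int d^4x\,d^4y\,D(x-y)\nonumber\\
&\qquad\times[\bar\psi_L(x)\psi_R(y)][\bar\psi_R(y)\psi_L(x)] .
\label{action}
\end{align}
Brackets denote color singlets. With a bilocal auxiliary field the interaction becomes
\begin{equation}
\big([\bar\psi_L(x)\psi_R(y)]\Phi(x,y)+h.c.\big)+\frac{|\Phi(x,y)|^2}{g_0^2D(x-y)} .
\end{equation}
After the fermions are integrated out, the action is proportional to $N_c$ at fixed $g_0^2N_c$. Its saddle point is therefore exact as $N_c\to\infty$ \cite{CJT}.

In a Lorentz invariant vacuum $\Phi$ depends only on the separation. Its Fourier transform is the fermion mass function $\Sigma(s)$, with $s=p^2$, and this plays the part of the internal wave-function. The energy density is $V=N_cU/8\pi^2$, where
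\begin{equation}
\begin{gathered}
U[\Sigma]=\langle\Sigma,K^{-1}\Sigma\rangle-\Omega[\Sigma],\\
\Omega[\Sigma]=\int s\,ds\,\ln\Big(1+\frac{|\Sigma|^2}{s}\Big).
\end{gathered}
\label{U}
\end{equation}
Here $\langle f,h\rangle=\int s\,ds\,f^*h$ and $(Kf)(s)=\int t\,dt\,K(s,t)f(t)$. The kernel is the angular average of the exchange amplitude,
\begin{equation}
K(p^2,k^2)=\frac{g_0^2N_c}{8\pi^2}\,\big\langle\tilde D(p-k)\big\rangle_{\rm angles}.
\label{K}
\end{equation}
The relative momentum of the pair is cut off at $s=M^2$, with $M$ arbitrary.

We will not need the particular form (\ref{K}). We allow any real symmetric kernel, proportional to $g_0^2$, that acts on the relative momentum only. We assume that it is attractive ($K\ge0$ as an operator) and that $|K(s,t)|\le{\rm const}/\max(s,t)$. This covers massive and massless exchange, contact and separable interactions, and their sums. The first term of $U$ is $+\infty$ if $\Sigma$ is outside the range of $K^{1/2}$.

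By the vacuum we mean a minimum of $U$. The Appendix shows that one exists and is bounded. It satisfies the gap equation
\begin{equation}
\Sigma=Kf,\qquad f=\frac{\Sigma}{s+|\Sigma|^2}.
\label{gap}
\end{equation}

\subsection{Couplings and the Measure of Tuning}

It is convenient to describe the vacuum by
\begin{equation}
q(s)=\frac{|\Sigma|^2}{s+|\Sigma|^2},\qquad 0\le q<1 .
\end{equation}
Three integrals then contain everything we need:
\begin{equation}
\begin{aligned}
A&=\int s\,q\,ds,\\
B&=\int b(q)\,ds, & b(q)&=q-\tfrac34q^2,\\
W&=\int s\,G(q)\,ds, & G(q)&=-\ln(1-q)-q .
\end{aligned}
\label{ABW}
\end{equation}
By eq.~(\ref{gap}), $\langle\Sigma,K^{-1}\Sigma\rangle=\langle\Sigma,f\rangle=A$, and so $U=-W$ in the vacuum.

The vacuum expectation value (VEV), $v$, of the canonically normalized composite scalar $H$ is its Goldstone decay constant. In the Appendix we find
\begin{equation}
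v^2=\frac{N_c}{16\pi^2}\,B .
\label{v}
\end{equation}
This is the Pagels--Stokar formula \cite{PS}, integrated by parts. In the present theory it is exact at large $N_c$. For the BEH-boson, $v=174$ GeV.

We define the Yukawa coupling from the largest value of the mass function, and the quartic coupling from the depth of the potential:
\begin{equation}
m\equiv\sup_s|\Sigma|=gv,\qquad \frac{N_cW}{8\pi^2}=\frac{\lambda v^4}{2}.
\end{equation}
If $|\Sigma|$ is decreasing, $m=|\Sigma(0)|$. For a potential $-\mu^2|H|^2+\frac\lambda2|H|^4$ the second definition is the usual one. Eq.~(\ref{Ldef}) now reads
\begin{equation}
L_g=\frac{B}{m^2},\qquad L_\lambda=\frac{B^2}{2W}.
\end{equation}

As our measure of tuning we take the logarithmic sensitivity \cite{BG} of $\sqrt W$, which has the dimension of a squared mass:
\begin{equation}
\Delta\equiv\frac12\frac{d\ln W}{d\ln g_0^2}
=\frac{d\ln v^2}{d\ln g_0^2}+\frac12\frac{d\ln\lambda}{d\ln g_0^2}.
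\end{equation}
In Section IV.C we convert this into a statement about $v$ itself. If $K$ is a sum of terms with independent couplings, $\Delta$ is the sum of their separate sensitivities.

Now $W=\max_\Sigma(-U)$ is a maximum of functions that are affine in $g_0^{-2}$. It is therefore convex in $g_0^{-2}$, locally Lipschitz, and differentiable at all but countably many points. Where it is differentiable, only the explicit dependence of $U$ on $g_0^2$ contributes. Thus $dW/d\ln g_0^2=A$, and in the broken phase
\begin{equation}
\Delta=\frac{A}{2W}.
\label{sum}
\end{equation}
At an exceptional point this lies between the one-sided derivatives. Eq.~(\ref{sum}) is the Feynman--Hellmann theorem. Its virtue here is that the kernel no longer appears. It includes the full readjustment of the wave-function to a change in the coupling, which is the effect invoked in Refs.~\cite{Hill1,Hill3}.

\subsection{Warm-up: The Pointlike Kernel}

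For a constant kernel we have the NJL model, with $\Sigma=m$. In units $m=1$, with $z=M^2/m^2$,
\begin{equation}
\begin{aligned}
A&=z-\ln(1+z),\\
B&=\ln(1+z)-\frac{3z}{4(1+z)},\\
2W&=z^2\ln(1+1/z)-z+\ln(1+z).
\end{aligned}
\label{NJL}
\end{equation}
For large $z$ we have $L_g\simeq\ln z-\frac34$, $2W\simeq\ln z-\frac12$ and $L_\lambda\simeq\ln z-1$. Eliminating the cut-off gives
\begin{equation}
\Delta_{\rm NJL}\simeq\frac{e^{L_g+3/4}}{L_g+\frac14}\simeq\frac{e^{L_\lambda+1}}{L_\lambda}.
\label{DNJL}
\end{equation}
This is the familiar difficulty of top condensation \cite{Top}. A small $g$ needs a long logarithm, and hence a large cut-off and a severe tuning. The question is whether an extended wave-function can break this chain.

\section{The Vacuum Loop and the Shroud}

\subsection{Massless States Require Tuning}

To second order in $\Phi$, the loop term in $V$ is
\begin{equation}
-2N_c\!\int\!\frac{d^4p}{(2\pi)^4}\frac{|\Sigma|^2}{p^2}
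=-\frac{N_c}{2\pi^2}\!\int\! d^4r\,d^4r'\,\frac{\Phi^*(r)\Phi(r')}{(r-r')^2},
\end{equation}
where $r=x-y$. This is attractive and scale invariant, as found in Ref.~\cite{Hill1}, but it is not diagonal in $r$. The local potential $-\eta/r^2$ was obtained there by inserting a factor $\delta^3(\vec r-\vec r\,')$ in the loop. The action (\ref{action}) supplies no such factor.

A massless scalar in the symmetric phase is a zero mode of the quadratic part of $U$:
\begin{equation}
\Sigma(s)=\int dt\,K(s,t)\Sigma(t),\qquad\int|\Sigma|^2ds<\infty .
\label{zero}
\end{equation}
The LL equation does appear here if there is a long-range force. Massless exchange gives a ``tail'' $K_T=\eta/\max(s,t)$, and differentiating eq.~(\ref{zero}) twice gives \cite{MN}
\begin{equation}
\Sigma''+\frac2s\,\Sigma'+\frac{\eta}{s^2}\,\Sigma=0 .
\end{equation}
This is the LL equation with $r$ replaced by $s$. For $\eta<\frac14$ its solutions are $s^{-a}$ and $s^{a-1}$, where
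\begin{equation}
\eta=a(1-a),\qquad\tfrac12<a<1 .
\label{a}
\end{equation}

A tail does not produce a massless state for a generic core, however. Let $K=K_T+K_C$, with $0\le\eta<\frac14$ and $K_C(s,t)$ bounded, and regard these as operators on $L^2(ds)$. Since $\int dt\,t^{-1/2}/\max(s,t)\le4s^{-1/2}$, the Schur test gives $\|K_T\|\le4\eta<1$. Eq.~(\ref{zero}) then has a solution only if $1$ is an eigenvalue of
\begin{equation}
(1-K_T)^{-1/2}K_C\,(1-K_T)^{-1/2}.
\end{equation}
This operator is compact and is proportional to the core coupling. Massless states therefore occur only at isolated values of that coupling.

\subsection{Self-Tuned Solutions}

A low scale does emerge without tuning if the tail becomes supercritical in the infrared. Fix $a$ and $\eta$ as in eq.~(\ref{a}), a constant $\eta_1$, and a scale $\Lambda<M$. Let $K=K_T+K_C$, where both terms are attractive and
\begin{equation}
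\begin{aligned}
|K_T(s,t)|&\le\frac{\eta_1}{\max(s,t)}&&\text{if }\max(s,t)<\Lambda^2,\\
|K_T(s,t)|&\le\frac{\eta}{\max(s,t)}&&\text{otherwise},\\
|K_C(s,t)|&\le\frac{\kappa}{M^2},&&\kappa<a^2 .
\end{aligned}
\label{hyp}
\end{equation}
The shape of the core is otherwise arbitrary. Suppose that the tail alone, cut off at $\Lambda$, breaks the symmetry, with $W=w_0\Lambda^4>0$.

We claim that every vacuum of the full theory obeys
\begin{gather}
|\Sigma(s)|\le C\Lambda\min\{1,(\Lambda^2/s)^a\},
\label{st1}\\
C^{-1}\le\frac{m}{\Lambda},\ \frac{B}{\Lambda^2},\ \frac{W}{\Lambda^4}\le C,\qquad\Delta\le C,
\label{st2}\\
0\le W-W_T\le C\Lambda^4(\Lambda/M)^{4a-2}.
\label{st3}
\end{gather}
Here $W_T$ is the depth with the core removed. The constants $C$ depend only on $a$, $\kappa$, $\eta_1$ and $w_0$. They do not depend on $M$ or on the shape of the core.

To prove this, set $\Lambda=1$ and $R=M^2$. We use $t|f(t)|\le\sqrt t/2$ for $t<1$, and $t|f(t)|\le|\Sigma(t)|$ for $t>1$. Since $\eta+\kappa<a$, the gap equation gives, for $1\le s\le R$,
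\begin{equation}
\begin{gathered}
|\Sigma(s)|\le\frac{a}{3s}+(T|\Sigma|)(s),\\
(T\varphi)(s)\equiv\int_1^R\!dt\,\Big[\frac{\eta}{\max(s,t)}+\frac\kappa R\Big]\varphi(t).
\end{gathered}
\label{sub}
\end{equation}
We compare $|\Sigma|$ with a combination of the two LL solutions,
\begin{equation}
\varphi=s^{-a}+c\,R^{1-2a}s^{a-1},\quad c=\frac{\kappa a}{(1-a)(a^2-\kappa)}.
\end{equation}
Direct integration gives
\begin{equation}
\eta\int_1^R\!\frac{t^{-a}\,dt}{\max(s,t)}=s^{-a}-\frac as-(1-a)R^{-a},
\end{equation}
and the same formula holds with $a\to1-a$. The core term in $T\varphi$ is at most $\kappa R^{-a}[1/(1-a)+c/a]$. Hence
\begin{equation}
\varphi-T\varphi\ge\frac as+R^{-a}\Big[1-a+ac-\frac{\kappa}{1-a}-\frac{\kappa c}{a}\Big]\ge\frac as ,
\end{equation}
because our choice of $c$ makes the bracket equal to $1-a$.

Let $\tau$ be the supremum of $|\Sigma|/\varphi$ on $[1,R]$, which is finite. Eq.~(\ref{sub}) gives $|\Sigma|\le\tau\varphi-(\tau-\frac13)a/s$. This contradicts the definition of $\tau$ unless $\tau\le\frac13$. Thus $|\Sigma|\le C_1s^{-a}$ on $[1,R]$, with $C_1=(1+c)/3$. For $s<1$ the gap equation now gives
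\begin{equation}
|\Sigma|\le\eta_1+\frac\kappa3+C_1\Big(1-a+\frac{\kappa}{1-a}\Big),
\end{equation}
which completes eq.~(\ref{st1}).

Since $2a>1$, it follows that $A\le\int|\Sigma|^2ds$ and $B\le\int q\,ds$ are bounded uniformly in $R$. So is $W\le\Omega\le\int|\Sigma|^2ds$.

Next we bound $W$ from below. Adding an attractive core can only lower $\langle\Sigma,K^{-1}\Sigma\rangle$, so $W\ge W_T$. Take the vacuum $K_Tf_0$ of the tail cut off at $s=1$, and extend it to $s<R$ by the same formula. This leaves the first term of $U$ unchanged and cannot decrease $\Omega$. Hence $W_T\ge w_0$, and $\Delta=A/2W$ is bounded. Eq.~(\ref{Gb}) below, together with $q\le4b(q)$, gives $W\le2m^2B$. So $m$ and $B$ are also bounded below, and eq.~(\ref{st2}) follows.

Finally, use $\Sigma'=K_Tf=\Sigma-K_Cf$ as a trial function for the theory without the core. Let $S=\int|\Sigma|\,ds$, so that $|K_Cf|\le\kappa S/R$. Since $\langle f,K_Tf\rangle\le\langle f,Kf\rangle$,
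\begin{align}
W-W_T&\le\Omega[\Sigma]-\Omega[\Sigma']\nonumber\\
&\le2\int|\Sigma|\,|K_Cf|\,ds\le\frac{2\kappa S^2}{R}.
\end{align}
Eq.~(\ref{st1}) gives $S\le CR^{1-a}$, and this proves eq.~(\ref{st3}).

These solutions have the properties sought for the shroud. They remain normalizable as $M\to\infty$, and the core drops out of the vacuum energy. Being minima of $U$, they have no unstable direction in $\Sigma$. The VEV and the depth of the scalar potential are both set by $\Lambda$. The limit $\kappa=a^2$ is the known critical line of the gauged NJL model \cite{GNJL}, beyond which a constant core condenses at the scale $M$.

\subsection{A Running Tail}

As an example, take the improved ladder kernel \cite{HM}, $K_T=\hat\eta(s_>)/s_>$ with $s_>=\max(s,t)$. Let the coupling run as $\hat\eta(s)=1/[\beta\ln(s/\Lambda_0^2)]$, and let it freeze at a value $\eta_1>\frac14$ for $s<s_1$. Since $\hat\eta(s)/s$ decreases, $K_T$ is a positive superposition of kernels $\theta(s'-s)\theta(s'-t)$, and is attractive. Eq.~(\ref{hyp}) holds with $\Lambda$ defined by $\hat\eta(\Lambda^2)=\eta$.

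To check that $w_0>0$, take $h=s^{-1/2}$ on $(\delta s_1,s_1)$ and zero elsewhere. Then
\begin{equation}
I\equiv\iint hK_Th\,ds\,dt=4\eta_1\ln(1/\delta)+O(1),
\end{equation}
which exceeds $\int h^2ds=\ln(1/\delta)$ for small $\delta$. The function $\Sigma=K_T(h/s)$ has $\langle\Sigma,K_T^{-1}\Sigma\rangle=I$. By the Schwarz inequality, $\int\Sigma^2ds\ge I^2/\int h^2ds>I$. A small multiple of $\Sigma$ therefore has $U<0$.

The hierarchy is
\begin{equation}
\ln\frac{M^2}{\Lambda^2}=\frac1\beta\Big(\frac{1}{\hat\eta(M^2)}-\frac1\eta\Big).
\end{equation}
It is exponentially large for a small coupling at the scale $M$, and $\Lambda$ has only the usual logarithmic sensitivity to that coupling. But eq.~(\ref{st2}) also says that $L_g$ and $L_\lambda$ are of order one, so the scalar is strongly coupled. We now show that no choice of kernel avoids this.

\section{Infrared Couplings and the Least Possible Tuning}

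The idea is simple. For $s\gg|\Sigma|^2$ we have $B\approx\int|\Sigma|^2ds/s$ and $A\approx\int|\Sigma|^2ds$. The same function must build up the VEV and pay for the tuning. At fixed $m$, the cheapest way to build up $B$ is to fill the lowest momenta first, and this is what the pointlike model does. The proofs below apply the bathtub principle \cite{Lieb} and the multiplier device familiar from Carlson's inequality \cite{Carlson}.

\subsection{The Yukawa Coupling}

Use units $m=1$, so that $B=L_g$ and $q\le1/(1+s)$. The function $b(q)$ is non-negative, and increases up to its maximum $b(\frac23)=\frac13$. Therefore
\begin{equation}
b(q)\le b_0(s)+e(s),\quad b_0=\frac1{1+s}-\frac{3}{4(1+s)^2},
\end{equation}
where $e=\frac13-b_0\ge0$ for $s<\frac12$, and $e=0$ otherwise. Its integral is
\begin{equation}
\epsilon=\int e\,ds=\tfrac5{12}-\ln\tfrac32\approx0.0112 .
\end{equation}
Note that $\bar L=L_g+\frac34-\epsilon$.

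Since $q\ge b(q)$, we have for any $s_0>0$
\begin{align}
A&\ge s_0L_g-\int(s_0-s)\,b(q)\,ds\nonumber\\
&\ge s_0(L_g-\epsilon)-\int_0^{s_0}(s_0-s)\,b_0\,ds\nonumber\\
&=s_0(\bar L+1)-(s_0+\tfrac74)\ln(1+s_0).
\end{align}
Choosing $\ln(1+s_0)=\bar L$ gives
\begin{equation}
A\ge e^{\bar L}-1-\tfrac74\bar L .
\label{Ab}
\end{equation}

For $W$ we use $G=\sum_{n\ge2}q^n/n\le\frac12q^2+\frac13q^3/(1-q)$, together with $sq=|\Sigma|^2(1-q)$. These give
\begin{equation}
sG\le|\Sigma|^2\Big(\frac q2-\frac{q^2}{6}\Big)=|\Sigma|^2\Big(\frac{b(q)}2+\frac{5q^2}{24}\Big).
\label{Gb}
\end{equation}
Now $|\Sigma|\le1$ and $\int q^2ds\le1$, so
\begin{equation}
2W\le L_g+\tfrac5{12}.
\label{Wb}
\end{equation}
Eqs.~(\ref{sum},\ref{Ab},\ref{Wb}) prove eq.~(\ref{main1}).

The bound is asymptotically attained. Let $\Sigma_*^2=\min(2s,1)$ for $s<z$, and zero beyond, and let $A_*$ be its value of $A$. Take the separable kernel
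\begin{equation}
K(s,t)=\Sigma_*(s)\Sigma_*(t)/A_* .
\end{equation}
The configurations of finite energy are $\Sigma=\xi\Sigma_*$, with $U=|\xi|^2A_*-\Omega[\xi\Sigma_*]$. This is convex in $|\xi|^2$ and stationary at $|\xi|=1$, so $\Sigma_*$ is the vacuum.

Its $B$ exceeds the NJL value in eq.~(\ref{NJL}) by exactly $\epsilon$, while $A$ and $W$ differ from the NJL values by constants. Hence $z=e^{\bar L}[1+O(1/z)]$ and $\Delta=(z/\ln z)[1+O(1/\ln z)]$. The infimum of $\Delta$ over all kernels and cut-offs, at fixed $g$, is therefore
\begin{equation}
\Delta_{\min}=\frac32\,e^{1/3}\,\frac{e^{L_g}}{L_g}\,\big[1+O(1/L_g)\big].
\label{sharp}
\end{equation}
Comparison with eq.~(\ref{DNJL}) gives $\Delta_{\rm NJL}/\Delta_{\min}\to e^{\epsilon}\approx1.011$. At weak coupling, the most that any internal wave-function can gain over the pointlike model is about one percent.

\subsection{The Quartic Coupling}

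One might try to evade eq.~(\ref{main1}) with a mass function that rises above $\Sigma(0)$ at higher momentum, so that $m$ is larger than the observed fermion mass. Eq.~(\ref{main2}) closes this route, since it makes no reference to $m$.

We use $G\ge q^2/2$ and maximize over $q$ at each $s$. For any $\sigma>0$ and $s_0>0$,
\begin{align}
B-\frac{A}{s_0}-\frac W\sigma
&\le\int\! ds\Big[\Big(1-\frac s{s_0}\Big)q-\Big(\frac34+\frac{s}{2\sigma}\Big)q^2\Big]\nonumber\\
&\le\int_0^{s_0}\!ds\,\frac{(1-s/s_0)^2}{3+2s/\sigma}\nonumber\\
&\le\frac\sigma2\ln(1+Y),\qquad Y=\frac{2s_0}{9\sigma}.
\label{master}
\end{align}
In the last step, the numerator lies between $0$ and $1$ and has integral $s_0/3$, while the denominator increases. The integral can therefore only grow if the numerator is replaced by $\theta(s_0/3-s)$.

Now choose $\sigma=2W/B$. Then $B/\sigma=L_\lambda$ and $A/\sigma^2=\Delta L_\lambda$, and eq.~(\ref{master}) becomes
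\begin{equation}
L_\lambda\le\frac{4\Delta L_\lambda}{9Y}+\ln(1+Y).
\end{equation}
For $L_\lambda>1$ we take $\ln(1+Y)=L_\lambda-1$ and obtain eq.~(\ref{main2}). For $L_\lambda\le1$ there is nothing to prove.

By eq.~(\ref{DNJL}), the NJL model lies asymptotically within a factor $4e^2/9\approx3.3$ of this bound. The exponent and the power of $L_\lambda$ are therefore optimal.

Both proofs used only eqs.~(\ref{ABW},\ref{v},\ref{sum}). They also hold for kernels with repulsive parts, along any branch of solutions that is differentiable in $g_0^2$. For $n$ flavors with a diagonal mass matrix, all contributing to $v$, the integrals $A$, $B$ and $W$ are sums over flavors. Applying the same steps to their flavor averages gives eqs.~(\ref{main1},\ref{main2}) with $N_c\to nN_c$, where $m$ is the largest mass.

\subsection{The Window of Allowed Couplings}

We can now bound directly the range of $g_0^2$ that gives a prescribed VEV. Fix the shape of the kernel and a number $L_*>1$. Let $E$ be the set of couplings for which $v_1\le v\le v_2$ and $L_\lambda\ge L_*$. Then
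\begin{equation}
\int_E d\ln g_0^2\ \le\ \frac{2\ln(v_2/v_1)+1/(2L_*)}{F(L_*)}.
\label{window}
\end{equation}

To see this, let $B_i$ correspond to $v_i$, and put $W_i=B_i^2/2L_*$. On $E$ we have $W\le W_2$ and $L_\lambda\ge\max\{L_*,B_1^2/2W\}$. The function $F$ increases for arguments above $1$. Also, $W$ is a nondecreasing, locally Lipschitz function of $g_0^2$, with $d\ln W/d\ln g_0^2\ge2F(L_\lambda)$ almost everywhere on $E$. Changing variables to $W$,
\begin{equation}
\int_E d\ln g_0^2\le\frac{\ln(W_2/W_1)}{2F(L_*)}+\int_{L_*}^\infty\!\frac{dL}{2LF(L)} .
\end{equation}
In the first term $W_2/W_1=(v_2/v_1)^4$. The second is at most $1/[2L_*F(L_*)]$, since $e^{L-1}-1\ge e^{L-L_*}(e^{L_*-1}-1)$. This gives eq.~(\ref{window}).

By eq.~(\ref{Wb}), $L_\lambda\ge L_g^2/(L_g+\frac5{12})\ge L_g-\frac5{12}$. The same result therefore applies when it is the Yukawa coupling that is required to be small.

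\subsection{Application to the BEH-Boson}

We evaluate these leading order formulas at $N_c=3$. For $g\le1$ we have $L_g\ge52.6$, and eq.~(\ref{main1}) gives
\begin{equation}
\Delta>2\times10^{21}.
\end{equation}
By eq.~(\ref{window}), the couplings for which $g\le1$ and $v$ lies in a given range of a factor of two occupy less than $2\times10^{-21}$ in $\ln g_0^2$.

Conversely, $\Delta\le100$ requires $L_g<5.7$ and $L_\lambda<6.7$. This means $g>3.0$, $m>520$ GeV and $\lambda>15$. To reach the observed $\lambda\approx0.26$ at this level of tuning one would need $nN_c>180$.

These numbers should be compared with the few percent found in Refs.~\cite{Hill3,Hill4}. There both $g^2$ and the width of the window scale as the ratio of the scalar mass to the exchanged mass, so that $\Delta\propto1/g^2$. That law follows from a Klein-Gordon kinetic term assigned to the bilocal field. In the large $N_c$ solution of eq.~(\ref{action}) the whole kinetic term comes from the fermion determinant, and the growth with $1/g^2$ is exponential.

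There is no conflict with Ref.~\cite{BBW}. Their top loop integral is essentially our $A$, but they take the BEH kinetic term, and hence $v$, as an independent input. Our bounds apply when the fermion loop must also produce $v$.

\section{Conclusions}

We have solved, at large $N_c$, the naturalness problem posed in Ref.~\cite{Hill1} for a scalar made of a pair of chiral fermions. The fermion loop alone does not make the state massless. A long-range force that becomes supercritical in the infrared does generate a low scale, with a normalizable shroud and no sensitivity to a subcritical core. The size of the hierarchy is then unrestricted.

What cannot be had naturally is a weak coupling. The sensitivity of the vacuum and its decay constant are integrals of one function, and this forces the tuning to grow exponentially with $1/g^2$ and with $1/\lambda$. Eq.~(\ref{sharp}) gives the least possible tuning, and the pointlike NJL model very nearly achieves it.

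The limits of the argument show where a natural composite BEH-boson might still be found. We have not controlled $1/N_c$ corrections. They can change the exponents, so our figures for $N_c=3$ are leading order values. Gauge forces are included only insofar as they are represented by a term in $K$. We have not treated interactions that renormalize the fermion kinetic terms, or mixing with heavy vector-like partners. Nor do the bounds apply to a scalar that is protected within a larger condensate, as in Refs.~\cite{KG,Abbas}, since $W$ is then not the depth of the BEH potential. It would be interesting to know whether an inequality of the form (\ref{main2}) survives at finite $N_c$.

\appendix

\section{Calculation of the Fermion Loop}

\subsection{Energy and Decay Constant}

To find the decay constant we give the condensate a uniform phase gradient,
\begin{equation}
\Phi(x,y)\to e^{iQ\cdot(x+y)}\,\Phi(x-y).
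\end{equation}
In the low energy theory this is $H=ve^{2iQ\cdot X}$, with $X=(x+y)/2$, and it costs an energy density $4Q^2v^2$.

In the full theory the term $\langle\Sigma,K^{-1}\Sigma\rangle$ is unchanged, since $K$ acts only on the relative momentum. The field now connects $\psi_L$ and $\psi_R$ with momenta $p_\pm=p\pm Q$. With $u=|\Sigma(p^2)|^2$, the determinant in Dirac space is
\begin{align}
{\cal D}&=u^2+2u\,p_+\!\cdot p_-+p_+^2p_-^2\nonumber\\
&=(s+u)^2+2Q^2(s-u)-4(p\cdot Q)^2+Q^4 .
\end{align}
Relative to the symmetric state, the loop energy is
\begin{equation}
V_{\rm loop}=-N_c\int\frac{d^4p}{(2\pi)^4}\ln\frac{\cal D}{p_+^2p_-^2}.
\end{equation}
After angular integration the measure is $s\,ds/16\pi^2$. At $Q=0$ we obtain $-N_c\Omega/8\pi^2$, as in eq.~(\ref{U}).

The integrand is even in $Q$ at each $p$. The readjustment of $\Sigma$ thus begins at order $Q^2$, and by stationarity it does not affect the energy at that order. We may therefore expand at fixed $\Sigma$. The region $|p|\lesssim|Q|$ contributes only $O(Q^4\ln Q^2)$. Averaging $(p\cdot Q)^2\to sQ^2/4$, we find
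\begin{align}
\delta V&=\frac{N_cQ^2}{16\pi^2}\int s\,ds\Big[\frac1s-\frac{s-2u}{(s+u)^2}\Big]\nonumber\\
&=4Q^2\,\frac{N_c}{16\pi^2}\int ds\,\frac{su+u^2/4}{(s+u)^2}.
\end{align}
The last integrand is $q-\frac34q^2$, which proves eq.~(\ref{v}).

\subsection{Existence of the Vacuum}

The bound $|K|\le{\rm const}/\max(s,t)$ makes $K$ a Hilbert--Schmidt operator on $L^2((0,M^2),s\,ds)$. Write $\Sigma=K^{1/2}\chi$, so that we minimize $\|\chi\|^2-\Omega[K^{1/2}\chi]$. Since $2|\Sigma|/(s+|\Sigma|^2)\le s^{-1/2}$, we have
\begin{equation}
|\Omega[\Sigma_1]-\Omega[\Sigma_2]|\le M\,\|\Sigma_1-\Sigma_2\| .
\end{equation}
The functional therefore grows without limit as $\|\chi\|\to\infty$. It is weakly lower semicontinuous, because $K^{1/2}$ is compact. Hence it attains its minimum. Stationarity gives $\chi=K^{1/2}f$, which is eq.~(\ref{gap}). Finally $t|f|\le\sqrt t/2$, so $|\Sigma|\le{\rm const}\times M$.

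\begin{thebibliography}{99}

\bibitem{TC} S.~Weinberg, Phys. Rev. D {\bf 13}, 974 (1976); L.~Susskind, Phys. Rev. D {\bf 20}, 2619 (1979).

\bibitem{Top} V.~A.~Miransky, M.~Tanabashi and K.~Yamawaki, Phys. Lett. B {\bf 221}, 177 (1989); W.~A.~Bardeen, C.~T.~Hill and M.~Lindner, Phys. Rev. D {\bf 41}, 1647 (1990).

\bibitem{NJL} Y.~Nambu and G.~Jona-Lasinio, Phys. Rev. {\bf 122}, 345 (1961).

\bibitem{CCL} R.~S.~Chivukula, A.~G.~Cohen and K.~Lane, Nucl. Phys. B {\bf 343}, 554 (1990).

\bibitem{Hill1} C.~T.~Hill, ``Naturally Self-Tuned Low Mass Composite Scalars,'' arXiv:2201.04478.

\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, {\it Quantum Mechanics: Non-Relativistic Theory}, Sec.~35.

\bibitem{Hill2} C.~T.~Hill, Nucl. Phys. B {\bf 1011}, 116788 (2025), arXiv:2410.06887.

\bibitem{Hill3} C.~T.~Hill, Nucl. Phys. B {\bf 1018}, 116987 (2025), arXiv:2503.21518.

\bibitem{Hill4} C.~T.~Hill, ``Quantum Aspects of Natural Top Quark Condensation,'' arXiv:2507.21243.

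\bibitem{Lindner} M.~Lindner, ``The Phenomenological Viability of Top Condensation,'' arXiv:hep-ph/9306281.

\bibitem{BBW} P.~Bittar, G.~Burdman and L.-T.~Wang, ``Naturalness from momentum dependent Higgs couplings,'' arXiv:2612.17530.

\bibitem{CJT} J.~M.~Cornwall, R.~Jackiw and E.~Tomboulis, Phys. Rev. D {\bf 10}, 2428 (1974); H.~Kleinert, Phys. Lett. B {\bf 62}, 429 (1976).

\bibitem{PS} H.~Pagels and S.~Stokar, Phys. Rev. D {\bf 20}, 2947 (1979).

\bibitem{BG} R.~Barbieri and G.~F.~Giudice, Nucl. Phys. B {\bf 306}, 63 (1988).

\bibitem{MN} T.~Maskawa and H.~Nakajima, Prog. Theor. Phys. {\bf 52}, 1326 (1974); R.~Fukuda and T.~Kugo, Nucl. Phys. B {\bf 117}, 250 (1976).

\bibitem{GNJL} W.~A.~Bardeen, C.~N.~Leung and S.~T.~Love, Phys. Rev. Lett. {\bf 56}, 1230 (1986); K.-I.~Kondo, H.~Mino and K.~Yamawaki, Phys. Rev. D {\bf 39}, 2430 (1989); T.~Appelquist, M.~Soldate, T.~Takeuchi and L.~C.~R.~Wijewardhana, in Proc. 12th Johns Hopkins Workshop (1988).

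\bibitem{HM} K.~Higashijima, Phys. Rev. D {\bf 29}, 1228 (1984); V.~A.~Miransky, Sov. J. Nucl. Phys. {\bf 38}, 280 (1983).

\bibitem{Lieb} E.~H.~Lieb and M.~Loss, {\it Analysis}, 2nd ed. (AMS, 2001), Theorem 1.14.

\bibitem{Carlson} F.~Carlson, Ark. Mat. Astr. Fys. {\bf 25B}, no.~1 (1934).

\bibitem{KG} D.~B.~Kaplan and H.~Georgi, Phys. Lett. B {\bf 136}, 183 (1984).

\bibitem{Abbas} G.~Abbas, ``Naturally Light Composite Higgs as a Protected Collective Eigenmode,'' arXiv:2607.04136.

\end{thebibliography}

\end{document}
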